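# Truncated operator moment problems on closed subsets of the line: solvability and all solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritzsche, Kirstein, Mädler and Schröder parametrized all solutions of the truncated matrix Stieltjes moment problem on a half-line. We replace matrices by bounded operators, and the half-line by any infinite closed subset of it (of the whole line, for even order). No nondegeneracy or closed-range hypothesis is made. We give a solvability criterion in terms of block Hankel matrices with explicit matrix weights, and a bijective linear fractional description of all solutions. We also determine the unbounded subsets of a half-line for which finitely many parameter classes serve for all data of a given matrix size. Finally, we show that the size of the weights cannot be bounded when there are three separated gaps.

## 1. The problem and previous results

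Let $s_0,\dots,s_m$ be bounded self-adjoint operators on a complex Hilbert space $\mathcal E$, and define a linear map $L$ on polynomials by $L(x^j)=s_j$. Let $K$ be an **infinite closed** subset of the circle $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$. Measures are positive and operator-valued, and integrals are taken weakly. Inner products are linear in the first argument.

**Problem $M(K;s)$.** Find all measures $\sigma$ on $K\cap\mathbb R$ with
$$\int x^j\,d\sigma=s_j\quad(j<m),\qquad \int x^m\,d\sigma\le s_m,$$
where equality is required in the last relation if $\infty\notin K$.

Write $F_\sigma(z)=\int(x-z)^{-1}d\sigma$. The best previous results known to me are the following.

* **Half-line, matrices.** The main theorem of [1, Theorem 12.3 and §13] concerns $K=[\alpha,\infty]$ and $\mathcal E=\mathbb C^q$. For extendable data, to which the general case is reduced, it gives a linear fractional bijection between solutions and equivalence classes of $r\times r$ Stieltjes pairs. Here $r$ is the rank of the last Schur complement $s_0^{[m,\alpha]}$. Related descriptions are in [2, 3, 4]. Later work treats compact intervals [5] and Weyl matrix balls on the line [6].
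* **Operators.** Solvability on intervals goes back to Ando [7]. Zagorodnyuk [8] describes all solutions of the trigonometric problem on the whole circle.
* **Gaps.** For the scalar theory see [9, 10]. Zagorodnyuk [11] treats the matrix equality problem of even order with a prescribed open set removed. He obtains a Nevanlinna formula and a solvability criterion through generalized resolvents.
* **Hankel criteria with gaps.** Sun and Zalar [12] settle matrix solvability for an interval together with a point. Jindal and Zalar [13] obtain positivity certificates on compact semialgebraic sets, with an increase in degree. They also show that the natural scalar weights give degree-preserving certificates only for a short list of sets, which excludes unions of two disjoint nondegenerate compact intervals. So the classical Hankel criterion does not extend to matrices.

The new results are a Hankel criterion for arbitrary $K$, the extension of the main theorem of [1] to arbitrary $K\subset[\alpha,\infty]$ and to operators, and two sharpness theorems. The gap-free case of Theorem 1(b) is the Cayley transform of [8] and rests on Chumakin's formula [14]. For the matrix equality problem of even order, Theorem 1(b) overlaps with [11].

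## 2. Results

### Gap polynomials

A *gap* is a component of $\widehat{\mathbb R}\setminus K$. We write it as an arc $(a,b)$ running from $a$ to $b$ in the positive direction. We use the convention $1/(x-\infty)=0$.

**Definition.** Take distinct gaps $(a_j,b_j)$, $j=1,\dots,k$, and orthogonal projections $P_j,Q_j$ in $\mathbb C^d$ with
$$\sum_jP_j=\sum_jQ_j=I,\qquad \operatorname{rank}P_j=\operatorname{rank}Q_j .$$
Put
$$\Omega(x)=\sum_j\Big(\frac{P_j}{x-b_j}-\frac{Q_j}{x-a_j}\Big).$$
If $\Omega(x_0)>0$ at some real $x_0\in K$ different from all $a_j,b_j$, we call $W=\Omega^{-1}$ a *gap polynomial* of size $d$.

Lemma 5 shows that $W=W_0+W_1x+W_2x^2$ with Hermitian coefficients. If $\infty\in K$ and the chosen gaps are bounded, the definition amounts to
$$W(x)=(x-B)(A-B)^{-1}(x-A),\qquad A=\sum b_jP_j\;>\;B=\sum a_jQ_j. \tag{1}$$

Each gap has a scalar gap polynomial $g=g_0+g_1x+g_2x^2$, namely $(x-a)(x-b)/(b-a)$, or $x-b$, or $a-x$. The function $g/(1+x^2)$ is negative on $\widehat{\mathbb R}$ exactly in that gap.

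### Even order

Let $m=2n$, and put
$$\mathbf H=[s_{i+j}]_{i,j=0}^{n},\qquad \mathbf H_W=\Big[\sum_{k=0}^2W_k\otimes s_{i+j+k}\Big]_{i,j=0}^{n-1}.$$
Let $\mathcal E_k$ be the space of $\mathcal E$-valued polynomials of degree at most $k$, with $\mathcal E_{-1}=0$. Set $\langle x^ie,x^je'\rangle=\langle s_{i+j}e,e'\rangle$ for $i+j\le 2n$.

Suppose $\mathbf H\ge0$. Let $\mathcal H$ be the completion of $\mathcal E_n$ modulo null vectors. We write a polynomial for its class, and $\Pi_M$ for the orthogonal projection onto $M$. Let $\iota:\mathcal E\to\mathcal H$ send $e$ to the constant polynomial $e$, and let $\Gamma e=(x-i)^ne$. The formula
$$V\big((x-i)f\big)=(x+i)f,\qquad f\in\mathcal E_{n-1},$$
extends to an isometry between closed subspaces $D$ and $D_*$ of $\mathcal H$. Put $N=D^\perp$ and $N_*=D_*^\perp$.

A *Schur function* is a holomorphic function $\theta$ on the upper half-plane $\mathbb C_+$ whose values are contractions $N\to N_*$. With $\lambda=(z-i)/(z+i)$, put
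$$T(z)=V\oplus\theta(z),\qquad G_\theta(z)=\frac1{z+i}\,\iota^*(T(z)-I)(I-\lambda T(z))^{-1}\iota .$$
This is linear fractional in $\theta$. Indeed, with $Y=(I-\lambda V\Pi_D)^{-1}$, the resolvent identity gives
$$G_\theta=G_0+\frac{2i}{(z+i)^2}\,\iota^*Y\theta\,(I-\lambda\Pi_NY\theta)^{-1}\Pi_NY\iota. \tag{2}$$

For a scalar gap polynomial $g$, define
$$g[z]=g_0+g_1\operatorname{Re}z+g_2|z|^2,\qquad g[h,h']=g_0\|h\|^2+g_1\operatorname{Re}\langle h',h\rangle+g_2\|h'\|^2 .$$
For $u\in N$ and $v\in N_*$, define
$$\Phi_g(u,v)=\inf_{f\in\mathcal E_{n-1}}g\Big[f+\frac{v-u}{2i},\;xf+\frac{v+u}2\Big]\in[-\infty,\infty). \tag{3}$$
This is a generalized Schur complement and depends only on the data. For matrices and bounded gaps it is evaluated in Lemma 7.

**Theorem 1.** *Let $m=2n$.*

*(a) $M(K;s)$ is solvable if and only if $\mathbf H\ge0$ and $\mathbf H_W\ge0$ for every gap polynomial $W$ of $K$.*

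*(b) Let $\mathbf H\ge0$. The formula $F_\sigma=G_\theta$ is a bijection between the solutions of $M(K;s)$ and the Schur functions $\theta$ that satisfy, for the scalar polynomial $g$ of each gap,*
$$\Phi_g(u,\theta(z)u)+g[z]\,\frac{\|u\|^2-\|\theta(z)u\|^2}{4\operatorname{Im}z}\ge0\qquad(z\in\mathbb C_+,\ u\in N). \tag{4}$$
*Moreover, in the strong operator topology,*
$$s_m-\int x^md\sigma=\lim_{z=iy,\ y\to\infty}(1-\lambda)\,\Gamma^*(I-\lambda T(z))^{-1}\Gamma. \tag{5}$$

The equality problem therefore corresponds to the vanishing of the limit in (5).

### The Stieltjes problem of any order

Let $K\subset[\alpha,\infty]$ and let $m$ be arbitrary. Put
$$\widetilde K=\{x\in\widehat{\mathbb R}:\alpha+x^2\in K\},\qquad \tilde s_{2j}=L((t-\alpha)^j)\ \ (j\le m),\qquad \tilde s_{2j+1}=0\ \ (j<m).$$
Apply the construction above to $\tilde s$, with $n=m$. The map $Jf(x)=f(-x)$ is a unitary involution of $\mathcal H$ that interchanges $N$ and $N_*$. Let $\mathcal S(N)$ be the set of holomorphic contraction-valued functions $\vartheta:\mathbb C_+\to B(N)$ with $\vartheta(-\bar z)^*=\vartheta(z)$.

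**Theorem 2.** *$M(K;s)$ is solvable if and only if $(\widetilde K,\tilde s)$ satisfies the criterion of Theorem 1(a). In that case*
$$F_\sigma(\alpha+z^2)=z^{-1}G_{J\vartheta}(z),\qquad z\in\mathbb C_+,$$
*is a bijection between its solutions and those $\vartheta\in\mathcal S(N)$ for which $J\vartheta$ satisfies (4) for every gap of $\widetilde K$.*

*For $K=[\alpha,\infty]$ there is no constraint on $\vartheta$. If, in addition, $\mathcal E=\mathbb C^q$ and the data are extendable, then $\dim N=\operatorname{rank}s_0^{[m,\alpha]}$.*

The last paragraph recovers the parametrization of [1], with the same parameter size but in different coordinates. Applying both theorems to $m=0$, $s_0=I_r$ identifies $\mathcal S(\mathbb C^r)$ with the equivalence classes of Stieltjes pairs.

**Corollary (Weyl sets).** *In the setting of either theorem, for fixed $w\in\mathbb C_+$, the set of values $F_\sigma(w)$ is described exactly by linear operator inequalities.*

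*Proof.* For $X\in B(\mathcal E)$ and a real polynomial $p$ of degree at most $m+2$, write
$$\frac{p(t)}{|t-w|^2}=p_0(t)+\frac{c}{t-w}+\frac{\bar c}{t-\bar w},\qquad L_X(p)=L(p_0)+cX+\bar cX^* .$$
Then $\sigma$ is a solution with $F_\sigma(w)=X$ exactly when $|t-w|^{-2}\sigma$ solves the problem of order $m+2$ for $L_X$. Apply the solvability criterion to these data, which are real-affine in $X$. ∎

### Sharpness

In [1] the parameter class depends on the data only through the integer $r$. The next theorem says exactly how far this feature survives.

A *class of size $r$* is any set of meromorphic $r\times r$ functions on $\mathbb C_+$. It *parametrizes* a problem if the set of transforms $F_\sigma$ is its image under a map
$$\vartheta\mapsto A_0+A_1\vartheta(I-A_2\vartheta)^{-1}A_3$$
whose meromorphic coefficients may depend on the data.

**Theorem 3.** *Let $\alpha\in K\subset[\alpha,\infty]$, with $K\cap\mathbb R$ unbounded. The following are equivalent.*

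1. *$K=[\alpha,\infty]$, or $K=\{\alpha\}\cup[b,\infty]$ for some $b>\alpha$.*
2. *For each $q$ there is a finite list of classes of size at most $q$ such that every solvable $q\times q$ problem on $K$, of any order, is parametrized bijectively by one of them.*
3. *There is a countable list of classes of size at most $1$ such that every solvable scalar problem of order $1$ on $K$ is parametrized by one of them.*

So the dependence of (4) on the data cannot be removed in general. Nor can the matrix weights be avoided.

**Theorem 4.** *(a) If $K$ has one gap, size $1$ suffices in Theorem 1(a).*

*(b) If $K$ has two gaps, sizes at most $2$ suffice. For bounded gaps $a_1<b_1\le a_2<b_2$ it suffices to use the one-parameter family (1) in which $B=\operatorname{diag}(a_1,a_2)$ and $A$ is $\operatorname{diag}(b_1,b_2)$ conjugated by a rotation through an angle $\varphi$, where*
$$\sin^2\varphi<\frac{(b_1-a_1)(b_2-a_2)}{(a_2-a_1)(b_2-b_1)} .$$

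*(c) Suppose $K$ has three gaps with pairwise disjoint closures. For every $d$ there is an unsolvable matrix problem of order $2$ such that $\mathbf H\ge0$, and $\mathbf H_W\ge0$ for every quadratic matrix polynomial $W$ of size at most $d$ that is nonnegative on $K$.*

## 3. Quadratic matrix polynomials nonnegative on $K$

Let $\mathcal C_d$ be the cone of Hermitian $d\times d$ polynomials of degree at most $2$ that are nonnegative on $K$, where $W(\infty)$ means $W_2$. This cone is closed. It is pointed because $K$ is infinite. Hence it has a compact base and is generated by its extreme rays.

**Lemma 5.** *Every gap polynomial of size $d$ belongs to $\mathcal C_d$. Every extreme ray of $\mathcal C_d$ is spanned by a polynomial of one of two forms:*

* *$u(x)u(x)^*$, with $u$ a column of degree at most $1$;*
* *$X^*WX$, with $X$ constant and $W$ a gap polynomial that is extreme in its own cone.*

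The inertia count in Step 3 below is in the spirit of the sign characteristic of [17].

*Proof.* We may change variables by $x=(c_1y+c_2)/(c_3y+c_4)$, with real coefficients and determinant $1$, replacing $W$ by $(c_3y+c_4)^2W(x)$. This identifies the corresponding cones and preserves squares.

It also preserves the form of $\Omega$. Indeed, $\Omega\,dx$ is the unique rational differential with at most simple poles whose residue at each point $e$ of the sphere is $\sum_{b_j=e}P_j-\sum_{a_j=e}Q_j$.

**Step 1: gap polynomials are nonnegative.** Move $x_0$ to $\infty$ and define $A,B$ as in (1). Then
$$\Omega=(x-A)^{-1}(A-B)(x-B)^{-1},$$
and the positivity hypothesis says that $\Delta=A-B>0$. So (1) holds, and
$$W=\Delta^{1/2}Z(Z-I)\Delta^{1/2},\qquad Z=\Delta^{-1/2}(x-B)\Delta^{-1/2}.$$
Suppose $W(x)\not\ge0$ for a real $x$. Then $Z$ has an eigenvalue $\tau\in(0,1)$, so $x$ is an eigenvalue of $B+\tau\Delta$.

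Since $B<B+\tau\Delta<A$, the $k$-th eigenvalue of $B+\tau\Delta$ lies strictly between those of $B$ and $A$. By the rank condition these are $a_j$ and $b_j$ for the same $j$. Hence $x\notin K$. This also shows that $A>B$ in (1) always produces a gap polynomial.

**Step 2: removing squares.** Let $W$ span an extreme ray. Compressing to the orthogonal complement of the common kernel of its coefficients, we may assume that this kernel is zero. Assume also that $W$ is not of the form $uu^*$. We claim:

$(*)$ If $z\in\mathbb C$, $v\neq0$ and $W(z)v=0$, then $z\in K$ and $W'(z)v\notin\operatorname{ran}W(z)$.

Suppose not. The column $u(x)=W(x)v/(x-z)$ is a nonzero polynomial of degree at most $1$. Put $p=v^*Wv$.

The quotient $p(x)/|x-z|^2$ is bounded on $(K\cap\mathbb R)\setminus\{z\}$. This is clear if $z\notin K$. If $z\in K$, then $v\perp\operatorname{ran}W(z)$ gives $p(z)=p'(z)=0$, with the same conclusion.

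By Cauchy–Schwarz, $Wvv^*W\le pW$ on $K$. Therefore $uu^*\le cW$ on $(K\cap\mathbb R)\setminus\{z\}$ for some $c>0$. After increasing $c$, this also holds at the remaining points of $K$:

* at $\infty$, because $W_2vv^*W_2\le(v^*W_2v)W_2$;
* at $z$, because $u(z)=W'(z)v\in\operatorname{ran}W(z)$.

Thus $W-c^{-1}uu^*\in\mathcal C_d$. By extremality $W$ is a positive multiple of $uu^*$, a contradiction. This proves $(*)$.

**Step 3: the residues of $W^{-1}$.** By $(*)$, $\det W\not\equiv0$. Move a point of $K$ at which $W$ is invertible to $\infty$, so that $W_2>0$. Statement $(*)$ holds in the new coordinate as well. The polynomial $\det W$ now has degree $2d$, and all its zeros lie in $K$.

Let $e$ be a zero. By $(*)$, the compression $G_e$ of $W'(e)$ to $\ker W(e)$ is invertible. Take the Schur complement with respect to $\operatorname{ran}W(e)\oplus\ker W(e)$. For real $x$ near $e$, it shows that $W(x)$ is congruent to
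$$(\text{a positive definite matrix})\oplus\big((x-e)G_e+O((x-e)^2)\big).$$
It also shows that $\det W$ vanishes at $e$ to order $\dim\ker W(e)$, and that $W^{-1}$ has a simple pole there with Hermitian residue $R_e=0\oplus G_e^{-1}$.

Write $R_e=R_e^+-R_e^-$ for the positive and negative parts, and put $R_e=0$ at points that are not zeros. For real $e\in K$, the number of negative eigenvalues of $W$ is $\operatorname{rank}R_e^-$ just to the right of $e$, and $\operatorname{rank}R_e^+$ just to the left.

So $R_e^-\ne0$ only at initial points of gaps, and $R_e^+\neq0$ only at terminal points. The inertia of $W$ is constant within each gap. Unbounded gaps therefore contribute nothing, since $W_2>0$. For every bounded gap $(a,b)$ we get
$$\operatorname{rank}R_a^-=\operatorname{rank}R_b^+ .$$
As $\sum_e\operatorname{rank}R_e=2d$, the ranks of the $R_e^+$ add up to $d$, and so do those of the $R_e^-$.

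Finally, $W^{-1}=\sum_eR_e/(x-e)=O(x^{-2})$ gives $\sum R_e^+=\sum R_e^-=:C$. A null vector of $C$ would be annihilated by $W^{-1}$, so $C>0$. Put
$$P_j=C^{-1/2}R_{b_j}^+C^{-1/2},\qquad Q_j=C^{-1/2}R_{a_j}^-C^{-1/2}.$$
Nonnegative $d\times d$ matrices with sum $I$ and total rank $d$ are orthogonal projections. To see this, write them as $X_jX_j^*$ with $X_j$ of full column rank; the square matrix $(X_1,X_2,\dots)$ is then unitary. Hence $C^{1/2}WC^{1/2}$ is a gap polynomial. ∎

## 4. Proofs of Theorems 1 and 2

We use three standard results.

* **Naimark** [15]. A positive operator measure has the form $\Gamma_1^*E(\cdot)\Gamma_1$ with $E$ a spectral measure.
* **Arveson and Stinespring** [15]. A unital completely positive map from an operator system in $C(K)$ to $B(D)$ is the compression of a unital representation of $C(K)$ on a space containing $D$.
* **Unitary realization** [16]. The Schur functions are exactly the functions $U_{11}+\lambda U_{12}(I-\lambda U_{22})^{-1}U_{21}$, where $[U_{ij}]:N\oplus\mathcal H'\to N_*\oplus\mathcal H'$ is unitary for some Hilbert space $\mathcal H'$.

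### Measures and unitary extensions

Let $m=2n$. Call a measure $\mu$ on $\widehat{\mathbb R}$ *representing* if $\int p\,(1+x^2)^{-n}d\mu=L(p)$ whenever $\deg p\le2n$. The formula
$$\mu=(1+x^2)^n\sigma+\Big(s_{2n}-\int x^{2n}d\sigma\Big)\delta_\infty$$
is a bijection from the solutions of $M(K;s)$ to the representing measures supported in $K$. If a representing measure exists, then $\mathbf H\ge0$. Assume $\mathbf H\ge0$ from now on.

Put $\zeta(x)=(x+i)/(x-i)$. Let $U$ be a unitary extension of $V$ on $\mathcal H\oplus\mathcal H'$, and write $U=\int\zeta\,dE$ with $E$ a spectral measure on $\widehat{\mathbb R}$. For $0\le k\le n$ we have $U^k\Gamma e=(x+i)^k(x-i)^{n-k}e$. Hence
$$pe=\Big(\int\frac{p(x)}{(x-i)^n}\,dE\Big)\Gamma e\qquad(\deg p\le n). \tag{6}$$
The measure $\mu=\Gamma^*E\Gamma$ therefore satisfies, for Borel sets $\omega$,
$$\langle E(\omega)p_1e_1,p_2e_2\rangle=\int_\omega\frac{p_1\bar p_2}{(1+x^2)^n}\,d\langle\mu e_1,e_2\rangle. \tag{7}$$
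So $\mu$ is representing. Moreover, $\mu$ and $\Pi_{\mathcal H}E|_{\mathcal H}$ determine each other and have the same null sets.

Every representing measure arises in this way. In its Naimark dilation, the right side of (6) embeds $\mathcal H$ isometrically, and $\int\zeta\,dE$ extends $V$.

### Proof of Theorem 1(a)

For $n=0$ a point mass solves the problem, so let $n\ge1$. Consider the operator system
$$\{p/(1+x^2):\deg p\le2\}=\operatorname{span}\{1,\zeta,\bar\zeta\}\subset C(K).$$
Define a linear map $\Psi$ from it to $B(D)$ by $\Psi(1)=I$, $\Psi(\zeta)=\Pi_DV$ and $\Psi(\bar\zeta)=(\Pi_DV)^*$. Checking on these three functions gives
$$\Big\langle\Psi\Big(\frac p{1+x^2}\Big)(x-i)f_1,\,(x-i)f_2\Big\rangle=\langle pf_1,f_2\rangle .$$
The quadratic form of $\mathbf H_W$ is $\sum_{k,l}\langle W_{kl}(x)f_l,f_k\rangle$, where $W_{kl}$ are the entries of $W$ and $f_l\in\mathcal E_{n-1}$. Thus $\Psi$ is completely positive exactly when $\mathbf H_W\ge0$ for all $d$ and all $W\in\mathcal C_d$.

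For $W=uu^*$ this form is $\|\sum_l\bar u_lf_l\|^2\ge0$. Positivity of $\mathbf H_W$ also implies that of $\mathbf H_{X^*WX}$. By Lemma 5, $\Psi$ is therefore completely positive exactly when $\mathbf H_W\ge0$ for all gap polynomials.

If a solution exists, then $\Psi$ is integration against the positive measure $\Pi_DE|_D$ on $K$. So it is completely positive.

Conversely, let $\Psi$ be completely positive. By Arveson and Stinespring there is a unitary $U$ on a space containing $D$, with spectrum in $\zeta(K)$ and $\Pi_DU|_D=\Pi_DV$. The map
$$d_1+Vd_2\mapsto d_1+Ud_2\qquad(d_1,d_2\in D)$$
is then isometric. Its domain is dense in $\mathcal H$, since $(x-i)\mathcal E_{n-1}+(x+i)\mathcal E_{n-1}=\mathcal E_n$. This embeds $\mathcal H$ so that $U$ extends $V$. The resulting representing measure is supported in $K$. ∎

### Proof of Theorem 1(b)

The unitary extensions of $V$ are the operators $U=V\oplus[U_{ij}]$, with $[U_{ij}]$ as in the realization theorem. Let $\theta$ be the corresponding Schur function, and fix $z\in\mathbb C_+$. Write
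$$y=d+u+y_1\in D\oplus N\oplus\mathcal H',\qquad Uy=Vd+v+y_2\in D_*\oplus N_*\oplus\mathcal H'.$$
Then $h=(I-\lambda U)y$ lies in $\mathcal H$ exactly when $y_1=\lambda y_2$. For given $d,u$ this equation has a unique solution, and it gives
$$v=\theta(z)u,\qquad h=(I-\lambda T(z))(d+u).$$
We obtain Chumakin's formula [14]:
$$\Pi_{\mathcal H}(I-\lambda U)^{-1}|_{\mathcal H}=(I-\lambda T)^{-1},\qquad \Pi_{\mathcal H}U(I-\lambda U)^{-1}|_{\mathcal H}=T(I-\lambda T)^{-1}.$$
So $\theta$ and the compressed powers of $U$ determine each other. Hence so do $\theta$ and $\Pi_{\mathcal H}E|_{\mathcal H}$. This gives a bijection between all Schur functions and all representing measures.

Since $(x-z)^{-1}=(\zeta-1)/\big((z+i)(1-\lambda\zeta)\big)$, we have
$$R_\sigma(z):=\Pi_{\mathcal H}\int\frac{dE}{x-z}\Big|_{\mathcal H}=(T-I)\big((z+i)I-(z-i)T\big)^{-1}. \tag{8}$$
By (7), $F_\sigma=\iota^*R_\sigma\iota=G_\theta$. As $\lambda\uparrow1$, the operators $(1-\lambda)(I-\lambda U)^{-1}$ converge strongly to $E(\{\infty\})$. This proves (5). The following lemma completes the proof.

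**Lemma 6.** *Inequality (4) holds for a given gap if and only if $\mu$ vanishes on that gap.*

*Proof.* Keep the notation above, with $y=(I-\lambda U)^{-1}h$ and $h\in\mathcal H$. Write $y_1=(z-i)k$ and $y_2=(z+i)k$. Since $U$ is unitary,
$$\|u\|^2-\|v\|^2=4\operatorname{Im}z\,\|k\|^2 .$$
We compute $g[(Uy-y)/2i,(Uy+y)/2]$ in two ways. The spectral theorem gives the left side below. Splitting along $\mathcal H\oplus\mathcal H'$, where the $\mathcal H'$-components are $k$ and $zk$, gives the right side:
$$\int\frac{g(x)}{1+x^2}\,\frac{d\langle Eh,h\rangle}{|1-\lambda\zeta|^2}
=g\Big[\frac{Vd-d+v-u}{2i},\frac{Vd+d+v+u}2\Big]+g[z]\frac{\|u\|^2-\|v\|^2}{4\operatorname{Im}z}.$$
For $d=(x-i)f$ we have $(Vd-d)/2i=f$ and $(Vd+d)/2=xf$. Such $d$ are dense in $D$. So (4) says that the left side is nonnegative for all $h\in\mathcal H$ and all $|\lambda|<1$.

A finite real measure on the circle has a nonnegative Poisson integral exactly when it is nonnegative. Thus (4) says that $g(1+x^2)^{-1}d\langle Eh,h\rangle\ge0$ for all $h\in\mathcal H$. Equivalently, $\Pi_{\mathcal H}E|_{\mathcal H}$ vanishes on the gap. ∎

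### Proof of Theorem 2

We use the classical substitution $t=\alpha+x^2$. It gives a bijection between the solutions $\sigma$ of $M(K;s)$ and the even solutions $\tilde\sigma$ of $M(\widetilde K;\tilde s)$, with
$$F_{\tilde\sigma}(z)=zF_\sigma(\alpha+z^2).$$
The reflection $\check\rho$ of a solution $\rho$ of $M(\widetilde K;\tilde s)$ is again a solution, so $(\rho+\check\rho)/2$ is an even one. This proves the solvability statement.

It remains to identify the parameters of even solutions. The definitions give $JD=D_*$ and $JV^{-1}J=V$. By (7),
$$R_{\check\rho}(z)=-JR_\rho(-\bar z)^*J .$$
The right side is expression (8) with $T(z)$ replaced by
$$JT(-\bar z)^*J=V\oplus J\theta(-\bar z)^*J .$$
Hence $\check\rho$ has parameter $J\theta(-\bar z)^*J$. So $\rho$ is even exactly when $\vartheta=J\theta$ belongs to $\mathcal S(N)$.

For $K=[\alpha,\infty]$ we have $\widetilde K=\widehat{\mathbb R}$, which has no gaps. Extendable matrix data admit a solution with equality in the last moment [1, §1]. The norm of $\mathcal H$ is then an $L^2$ norm, so $\|f\|=0$ implies $\|xf\|=0$ for $f\in\mathcal E_{m-1}$. Since $\|(x-i)f\|^2=\|f\|^2+\|xf\|^2$, it follows that
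$$\dim N=\operatorname{rank}[\tilde s_{i+j}]_{0}^{m}-\operatorname{rank}[\tilde s_{i+j}]_0^{m-1}.$$
Separate even and odd powers, and write $m=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. The difference is the rank of the last Schur complement of $[L((t-\alpha)^\varepsilon t^{i+j})]_0^k$. This complement is $s_0^{[m,\alpha]}$ by [1, §3]. ∎

## 5. Proof of Theorem 3

### The constraints in finite dimensions

Let $\dim\mathcal E=q<\infty$. Then $r=\dim N=\dim N_*$ is at most $q$, because $\mathcal E_n=(x-i)\mathcal E_{n-1}+\mathcal E$. On $N\oplus N_*$ put
$$[(u,v),(u',v')]=\langle u,u'\rangle-\langle v,v'\rangle .$$
For real $e$, put
$$N_e=\big((x-e)\mathcal E_{n-1}\big)^\perp,\qquad \Lambda_e=\{((e-i)\Pi_Nh,\ (e+i)\Pi_{N_*}h):h\in N_e\}.$$

**Lemma 7.** *Suppose the problem is solvable. Each $\Lambda_e$ has dimension $r$, and $[\cdot,\cdot]$ vanishes on it. For a bounded gap $(a,b)$, we have $\Phi_g=-\infty$ outside $\Lambda_a+\Lambda_b$, and*
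$$\Phi_g(\xi_a+\xi_b)=\tfrac12\operatorname{Im}[\xi_a,\xi_b]\qquad(\xi_a\in\Lambda_a,\ \xi_b\in\Lambda_b).$$

*Proof.* Let $S=\{(f,xf):f\in\mathcal E_{n-1}\}\subset\mathcal H^2$. Let $S^*$ consist of the pairs $(h,h')$ with $\langle h',f\rangle=\langle h,xf\rangle$ for all such $f$. Equivalently, $\Pi_{D_*}(h'+ih)=V\Pi_D(h'-ih)$. On $S^*$ define
$$\beta(h,h')=\big(\Pi_N(h'-ih),\ \Pi_{N_*}(h'+ih)\big).$$
Then $\ker\beta=S$, and the infimum in (3) runs over the fibre $\beta^{-1}(u,v)$. Expanding the inner products gives
$$[\beta(h_1,h_1'),\beta(h_2,h_2')]=2i\big(\langle h_1',h_2\rangle-\langle h_1,h_2'\rangle\big). \tag{9}$$
Since $\Lambda_e=\{\beta(h,eh):h\in N_e\}$, the form vanishes on $\Lambda_e$.

The map $S\to\mathcal H$ given by $(h,h')\mapsto h'-eh$ has range $N_e^\perp$. If its kernel has dimension $\kappa$, then
$$\dim\Lambda_e=\dim N_e-\kappa=\dim\mathcal H-\dim S=r .$$

Next, $(b-a)g[h,h']=\operatorname{Re}\langle h'-ah,h'-bh\rangle$. For $(h,h')\in S^*$ we have
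$$\langle h'-ah,(x-b)f\rangle=\langle h'-bh,(x-a)f\rangle .$$
Adding $(f,xf)$ to $(h,h')$ changes $(b-a)g[h,h']$ by twice the real part of this number, plus $(b-a)\langle gf,f\rangle$. The last term is nonnegative by solvability.

So the infimum over a fibre is finite exactly when the fibre contains a stationary point, and it is attained there. Stationarity means that $h'-ah\in N_b$ and $h'-bh\in N_a$. Equivalently,
$$(h,h')=(h_a,ah_a)+(h_b,bh_b),\qquad h_a\in N_a,\ h_b\in N_b .$$
The value at such a point is $-(b-a)\operatorname{Re}\langle h_a,h_b\rangle$. By (9) this equals $\frac12\operatorname{Im}[\xi_a,\xi_b]$. ∎

### (1) implies (2)

For $K=[\alpha,\infty]$, use Theorem 2 and the classes $\mathcal S(\mathbb C^r)$ with $r\le q$, viewed as functions of $w=\alpha+z^2$.

Let $K=\{\alpha\}\cup[b,\infty]$ and $c=\sqrt{b-\alpha}$. The gaps of $\widetilde K$ are $(-c,0)$ and $(0,c)$. For even measures, Lemma 6 shows that (4) need only be imposed for $(0,c)$.

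Identify $N$ with $\mathbb C^r$. On $N\oplus N_*$ use coordinates $(\phi,\psi)$ defined by $u=\psi-i\phi$ and $Jv=\psi+i\phi$. Then
$$[\xi,\xi']=2i\big(\langle\psi,\phi'\rangle-\langle\phi,\psi'\rangle\big).$$
Every $h\in N_0$ is orthogonal to the odd polynomials, so $Jh=h$. This gives $Jv=-u$ on $\Lambda_0$, and hence $\Lambda_0=\{\psi=0\}$.

Like every $r$-dimensional subspace on which the form vanishes, $\Lambda_c$ can be written as
$$\Lambda_c=\{(C\psi+\phi',\psi):\psi\in M,\ \phi'\perp M\},$$
with $M\subset\mathbb C^r$ a subspace and $C$ Hermitian on $M$.

For invertible $X$, the map $(\phi,\psi)\mapsto(X^*\phi,X^{-1}\psi)$ preserves $[\cdot,\cdot]$ and $\Lambda_0$. By Sylvester's law of inertia, such a map takes $\Lambda_c$ to one of finitely many normal forms, indexed by $\dim M$ and the inertia of $C$.

Graphs of contractions are the maximal nonnegative subspaces for $[\cdot,\cdot]$. The map therefore acts on them by a constant Möbius automorphism of the matrix ball. Composing (2) with this automorphism again gives a linear fractional map of the required form.

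The map also commutes with the flip $(\phi,\psi)\mapsto(-\phi,\psi)$. The symmetry $\vartheta(-\bar z)^*=\vartheta(z)$ says that the graph at $z$ is $[\cdot,\cdot]$-orthogonal to the flipped graph at $-\bar z$. So $\mathcal S(\mathbb C^r)$ is preserved.

By Lemma 7, condition (4) involves the data only through $[\cdot,\cdot]$, $\Lambda_0$ and $\Lambda_c$. The transformed parameter class thus depends only on $r$ and the normal form. This proves (2), which clearly implies (3).

### (3) implies (1)

If (1) fails, then $K$ has a gap with $\alpha<a<b<\infty$. For $y\in(a,b)$, consider the data $s_0=1$, $s_1=y$. For $w\in\mathbb C_+$, let $X_y(w)$ be the closure of the set of values $F_\sigma(w)$ over all solutions. It is compact and convex.

Call a point of a planar compact convex set a *corner* if its normal cone has nonempty interior. There are at most countably many corners, since these interiors are disjoint. A point is a corner exactly when its tangent cone contains no line. Hence a Möbius map of one compact convex set onto another preserves corners.

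For $u\in\{\alpha,a\}$, let $\sigma_{ub}$ be the probability measure on $\{u,b\}$ with mean $y$, and let $\sigma_{u\infty}=\delta_u$. All four measures are solutions. We show that they give corners.

Let $p$ be a real polynomial of degree at most $3$, nonnegative on $K\cap\mathbb R$. Its cubic coefficient satisfies $p_3\ge0$. Partial fractions give, for every solution $\sigma$,
$$0\le\int\frac{p\,d\sigma}{|t-w|^2}+p_3\Big(y-\int t\,d\sigma\Big)=\text{const}+2\operatorname{Re}\Big(\frac{p(w)}{w-\bar w}F_\sigma(w)\Big),$$
where the constant does not depend on $\sigma$. For $\gamma>0$, this expression vanishes in the following cases:

| solution | $p(t)$ | range of $\eta$ |
|---|---|---|
| $\sigma_{\alpha b}$ | $\gamma(t-\eta)(t-\alpha)(t-b)$ | $a<\eta<b$ |
| $\sigma_{ab}$ | $\gamma(t-\eta)(t-a)(t-b)$ | $\eta<\alpha$ |
| $\sigma_{\alpha\infty}$ | $\gamma(t-\eta)(t-\alpha)$ | $\eta<\alpha$ |
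| $\sigma_{a\infty}$ | $\gamma(t-\eta)(t-a)$ | $a<\eta<b$ |

In each row $p(w)$ fills an open subset of $\mathbb C$ as $\gamma$ and $\eta$ vary. So the four values $F_{uv}=F_{\sigma_{uv}}(w)$ are corners.

Put $\chi(t)=(t-y)/(t-w)$ and $\chi(\infty)=1$. Direct calculation gives $1-(y-w)F_{uv}=\chi(u)\chi(v)$. Therefore
$$\frac{(F_{\alpha b}-F_{ab})(F_{\alpha\infty}-F_{a\infty})}{(F_{\alpha b}-F_{\alpha\infty})(F_{ab}-F_{a\infty})}
=\frac{(a-\alpha)^2(b-w)}{(\alpha-w)(a-w)}\cdot\frac{b-y}{(y-\alpha)(y-a)} .$$
This cross-ratio is an injective function of $y\in(a,b)$. The set of cross-ratios of corners is a countable Möbius invariant. So for fixed $w$, any Möbius equivalence class contains $X_y(w)$ for at most countably many $y$.

Now suppose (3) holds. Each of these problems has more than one solution, so its parametrizing map is a Möbius transformation whose meromorphic determinant is not identically zero. Fix a countable dense subset of $\mathbb C_+$. For each $y$, choose $w$ in this subset at which the transformation is regular and invertible.

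Then $X_y(w)$ is a Möbius image of the closure, in the sphere, of the set of values at $w$ of one listed class. There are only countably many pairs consisting of a class and such a point $w$. Each pair serves at most countably many $y$. This contradicts the uncountability of $(a,b)$. ∎

## 6. Proof of Theorem 4

**(a), (b).** By Lemma 5, only extreme gap polynomials are needed. These are not direct sums, so their projections $P_j,Q_j$ act irreducibly.

With one gap, $P_1=Q_1=I$, and so $d=1$. With two gaps, the pair $P_1,Q_1$ is irreducible. An irreducible pair of orthogonal projections acts in dimension at most $2$ [18]. In dimension $2$, a unitary change of basis gives the stated $A$ and $B$. We have $\operatorname{tr}(A-B)>0$ and
$$\det(A-B)=(b_1-a_1)(b_2-a_2)-(a_2-a_1)(b_2-b_1)\sin^2\varphi ,$$
which gives the range of $\varphi$. The case $\varphi=0$ contains the two scalar weights.

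**(c).** We construct a gap polynomial that is extreme in $\mathcal C_{3d}$. Move to $\infty$ a point of $K$ that is not an endpoint of the three gaps. Let $Q_1,Q_2,Q_3$ be the coordinate projections of $\mathbb C^d\oplus\mathbb C^d\oplus\mathbb C^d$, and put $P_j=OQ_jO^*$ with $O$ unitary.

For some $O$ these projections are irreducible. Choose positive definite matrices $Y_2,Y_3$ such that only scalars commute with both, and take
$$\operatorname{ran}P_1=\{(h,Y_2h,Y_3h):h\in\mathbb C^d\}.$$
A Hermitian matrix commuting with all $Q_j$ and with $P_1$ has the form $\operatorname{diag}(X_1,X_2,X_3)$, where $X_jY_j=Y_jX_1$ for $j=2,3$. Taking adjoints shows that $X_1$ commutes with $Y_2^2$ and $Y_3^2$. So the matrix is scalar.

Reducibility is a real-analytic rank condition on the connected group $U(3d)$. The irreducible choices of $O$ are therefore dense. Take one so close to $I$ that $A>B$, and let $W$ be the gap polynomial (1).

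Suppose that $Z$ and $W-Z$ both lie in $\mathcal C_{3d}$. At each of the six endpoints $e$ we have $\ker W(e)\subset\ker Z(e)$. The residue of $W^{-1}$ at $e$ has its range in $\ker W(e)$. So $ZW^{-1}$ has no poles. It is bounded at infinity, and hence equals a constant $X$.

Since $Z$ is Hermitian, $W^{-1}X=X^*W^{-1}$. Taking residues gives $P_jX=X^*P_j$ and $Q_jX=X^*Q_j$. Summing over $j$ gives $X=X^*$, and irreducibility makes $X$ scalar. Thus $W$ is extreme.

Return to the original coordinate. Let $\mathcal Z\subset\mathcal C_{3d}$ consist of the polynomials whose coefficients have a common nonzero null vector. This is a closed cone. Its convex hull is closed, because $\mathcal C_{3d}$ has a compact base. That hull does not contain $W$, since $W$ is extreme and $W\notin\mathcal Z$.

By separation, there are Hermitian $3d\times3d$ matrices $s_0,s_1,s_2$ such that
$$\ell(Z)=\sum_{k,i,j}(s_k)_{ij}(Z_k)_{ij}$$
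is nonnegative on $\mathcal Z$, while $\ell(W)<0$.

For these data, the values of the quadratic form of $\mathbf H_Z$ are the numbers $\ell(X^*ZX)$, where $X$ is any constant matrix of compatible size with $3d$ columns. Hence $\mathbf H_Z\ge0$ for every $Z\in\mathcal C_k$ with $k<3d$. The choice $Z=\begin{pmatrix}1&x\\x&x^2\end{pmatrix}$ gives $\mathbf H\ge0$. But $\mathbf H_W\not\ge0$, so the problem is unsolvable by Theorem 1(a). ∎
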